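\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Cc}{\mathbf{C}}\newcommand{\Rr}{\mathbf{R}}\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Aa}{\mathbf{A}}\newcommand{\E}{\mathbf{E}}\newcommand{\Pp}{\mathbf{P}}
\newcommand{\p}{\mathfrak{p}}\newcommand{\q}{\mathfrak{q}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}\newcommand{\N}{\mathrm{N}}\newcommand{\e}{\mathbf{e}}
\newcommand{\Oo}{\mathcal{O}}\newcommand{\F}{\mathcal{F}}\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reel}{Re}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Bagchi's Theorem and universality for cusp forms on $\PGL_n$}
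\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the standard $L$-functions of cusp forms on $\PGL_n$, for any $n\geq2$ and over any number field, satisfy the theorems of Bagchi and Voronin on the whole strip $1/2<\Reel(s)<1$ as the conductor grows. No unproved hypothesis is used, and for $n\geq 3$ the conductor is arbitrary. Universality also holds for the family of all cusp forms ordered by analytic conductor, and for Maass forms of level one and degree $n\geq3$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Voronin~\cite{V}, the vertical translates of the Riemann zeta function come arbitrarily close to any zero-free holomorphic function on a closed disc inside the strip $\mathcal S=\{1/2<\Reel(s)<1\}$. Bagchi~\cite{Ba} derived this from two facts:
\begin{itemize}
\item the translates converge in law to a random Euler product (\emph{Bagchi's Theorem});
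\item the support of this product contains all zero-free functions.
\end{itemize}
Kowalski~\cite{Ko} established the analogous facts for newforms of weight $2$ and large prime level. He suggested~\cite[\S5]{Ko} that they extend to general automorphic families, given local equidistribution and a moment bound, and that only two supports should occur, one for real and one for complex coefficients. We prove this unconditionally for cusp forms on $\PGL_n$.

Fix a number field $F$ and $n\geq 2$, and put $G=\PGL_n$. Fix also a subset $\Omega$ of the unitary dual of $G(F_\infty)$ with bounded infinitesimal characters. We assume that its tempered part has positive Plancherel measure, and that the boundary of this part in the tempered dual has measure zero. We consider three families of cuspidal representations $\pi$ of $G(\Aa_F)$.
\begin{enumerate}
\item[(a)] The set $\F_\q$ of those with conductor $\q$ and $\pi_\infty\in\Omega$, as $\N\q\to\infty$. If $n\geq3$, the ideal $\q$ is arbitrary. If $n=2$, we require that $\sum_{\p\mid\q}1/\N\p$ stay bounded.
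\item[(b)] The set $\mathcal A(x)$ of \emph{all} those with analytic conductor at most $x$, as $x\to\infty$.
\item[(c)] For $F=\Qq$ and $n\geq3$, the set $\mathcal M(T)$ of even Hecke--Maass cusp forms for $\mathrm{SL}_n(\mathbf Z)$ whose spectral parameter is purely imaginary of norm less than $T$, as $T\to\infty$.
\end{enumerate}

\begin{theorem}[Universality in every degree]\label{main}
Let $D\subset\mathcal S$ be compact with connected complement. Let $\varphi\colon D\to\Cc^\times$ be continuous, and holomorphic in the interior of $D$. If $n=2$, assume also that $D$ is stable under conjugation and that
\begin{equation}\label{real}
\varphi(\bar s)=\overline{\varphi(s)}\ \text{ on }D,\qquad \varphi>0\ \text{ on }D\cap\Rr .
\end{equation}
Then, as $\F$ runs through any of the families \emph{(a)}, \emph{(b)}, \emph{(c)}, we have for every $\eps>0$
\[
\liminf\frac1{|\F|}\Bigl|\Bigl\{\pi\in\F\ :\ \max_{s\in D}|L(\pi,s)-\varphi(s)|<\eps\Bigr\}\Bigr|>0 .
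\]
\end{theorem}

The main theorem of~\cite{Ko} is the case of (a) where $n=2$, $F=\Qq$, the level is prime, $\Omega$ is the discrete series of weight $2$ and $D$ is a disc. (Zeros of $\varphi$ on the boundary of a disc are removed by a dilation.) The exceptional role of $n=2$ in (a) is genuine: in Section~\ref{general} we give a sequence of levels along which universality fails in degree $2$.

For vertical translates of one cuspidal $L$-function of large degree, the known unconditional results cover only part of $\mathcal S$; see the survey~\cite{Ms}. In the conductor aspect, Mishou and Nagoshi~\cite{MN} treated real characters and Cho and Kim~\cite{CK} treated Artin $L$-functions. Mine~\cite{Mi} studied the distribution of values at a point for modular forms of large level. We know of no earlier result on the whole strip in every degree.

Two difficulties arise in higher rank. First, the moment bound used in~\cite{Ko} is uniform in the level, whereas the available bounds, such as Blomer's~\cite[Cor.~5]{Bl}, lose a factor $\N\q^\eps$. We show that this loss is harmless once very short sums are controlled without loss. Second, the limit multiplicity theorem of Finis and Lapid~\cite{FL} does not describe the Euler factor at a prime which divides $\q$ to a growing power, and every prime may do so. We overcome both difficulties with a pre-trace inequality whose constant is asymptotically sharp (Proposition~\ref{pretrace}).

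Section~\ref{steps} reduces Theorem~\ref{main} to the two steps of Bagchi's method, which are proved in Sections~\ref{proof1} and~\ref{proof2}. Section~\ref{general} discusses other families.

\subsection*{Notation}
Let $\Oo$ be the ring of integers of $F$, and put $r=[F:\Qq]$ and $Q=\N\q$. We write $L(\pi,s)=\sum_\m\lambda_\pi(\m)\N\m^{-s}$, and $\|\cdot\|_D$ for the supremum norm on $D$. Implied constants may depend on $n$, $F$, $\Omega$, $\eps$ and on fixed compact sets. The letter $A$ denotes a constant depending on $n$ and $F$, which may change from line to line.

Let $U$ be the upper unipotent subgroup and $H=\GL_{n-1}$ the upper left block. Let $\bar u(x)$ be the identity matrix with its last row replaced by $(x,1)$. Let $R_\q$ be the ring of matrices in $M_n(\widehat\Oo)$ with last row $\equiv(0,\dots,0,*)\bmod\q$. The image $K_0(\q)$ of $R_\q^\times$ has index $I_\q=|\mathbf P^{n-1}(\Oo/\q)|\geq Q^{n-1}$ in $K=G(\widehat\Oo)$, and we put $\e_\q=I_\q\mathbf 1_{K_0(\q)}$. Let $\R_\q(M)\subset G(\Aa_f)$ be the image of the elements of $R_\q$ whose determinant generates an ideal of norm at most $M$. Then $\R_\q(M)\R_\q(M')\subset\R_\q(MM')$, and taking adjugates gives $\R_\q(M)^{-1}\subset\R_\q(M^{n-1})$.

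Haar measures give volume $1$ to each $G(\Oo_\p)$ and to $[G]=G(F)\backslash G(\Aa)$. The corresponding Plancherel measures are $\mu_\p$ and $\mu_\infty$.

The infinitesimal character of a generic unitary $\pi_\infty$ consists of an $n$-tuple $(\xi_{\iota,i})_i$ for each embedding $\iota\colon F\to\Cc$. For $v\mid\infty$ put $c_v(\pi)=\max_{\iota\mid v}\prod_i(1+|\xi_{\iota,i}|)$. In any of its usual normalizations, the analytic conductor is $\asymp Q\prod_vc_v(\pi)^{[F_v:\Rr]}$.

\section{Equidistribution and universality for cusp forms}\label{steps}

\textbf{Step 1.} (Equidistribution) A local $L$-factor has the form $\prod_{j\leq n}(1-\alpha_j\N\p^{-s})^{-1}$, where some of the \emph{roots} $\alpha_j$ may vanish. For $a\geq0$, restrict $\mu_\p$ to the representations of conductor $\p^a$ and normalize it to a probability measure. Let $\nu_{\p,a}$ be the resulting law of the roots. It lives on the compact space of unordered $n$-tuples in the closed unit disc.

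\begin{theorem}[Bagchi's Theorem for $\PGL_n$]\label{bagchi}
Take a sequence of families of type \emph{(a)}, or of type \emph{(c)} with $\q=(1)$. Assume that for each $\p$ the measures $\nu_{\p,v_\p(\q)}$ converge weakly to some $\nu_\p$. Let $X_\p=(X_{\p,j})_j$ be independent with laws $\nu_\p$. If $\pi$ is chosen uniformly in the family, then $L(\pi,\cdot)$ converges in law, in the space of holomorphic functions on $\Reel(s)>1/2$, to the almost surely convergent product
\[
\mathsf L(s)=\prod_\p\prod_{j=1}^n(1-X_{\p,j}\N\p^{-s})^{-1}.
\]
\end{theorem}

By compactness, every sequence of levels has a subsequence satisfying the assumption. For prime levels it holds with $\nu_\p=\nu_{\p,0}$. We denote the Dirichlet coefficients of $\mathsf L$ by $Y_\m$.

\medskip
\textbf{Step 2.} (Support)

\begin{theorem}\label{support}
For $\mathsf L$ as in Theorem~\ref{bagchi}, and $D$, $\varphi$, $\eps$ as in Theorem~\ref{main}, we have $\Pp(\|\mathsf L-\varphi\|_D<\eps)>0$.
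\end{theorem}

\textbf{Step 3.} (Conclusion) Suppose that the proportion in Theorem~\ref{main} tends to $0$ along a sequence of type (a) or (c). Pass to a subsequence to which Theorem~\ref{bagchi} applies. The condition $\|L-\varphi\|_D<\eps$ is open, so the lower limit of the proportions is at least $\Pp(\|\mathsf L-\varphi\|_D<\eps)$. This contradicts Theorem~\ref{support}.

For (b), we use two estimates proved in Section~\ref{proof1}: $|\F_\q|\asymp I_\q$ for large $\q$ as in (a), and $|\mathcal A(x)|\ll x^n$. For small $c>0$, the set $\mathcal A(x)$ contains $\F_\q$ whenever $cx/2<\N\q\leq cx$. The mean of $\sum_{\p\mid\q}1/\N\p$ over these ideals is bounded, so this sum is $O(1)$ for $\gg x$ of them. By case (a), each of these provides $\gg x^{n-1}$ representations with $\|L(\pi,\cdot)-\varphi\|_D<\eps$. This proves Theorem~\ref{main}.

\section{Proof of Theorem~\ref{bagchi}}\label{proof1}

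\subsection{Finite places}
Fix $\p$, with norm $p$ and uniformizer $\varpi$. Write $K_a$, $I_a$, $\e_a$ for the local objects of level $\p^a$. Call a generic unitary representation $\pi$ of $G(F_\p)$ \emph{good} if its roots satisfy $|\alpha_j|\leq p^{1/2-1/(n^2+1)}$. Tempered representations are good. So are the local components of cusp forms, by Luo--Rudnick--Sarnak and M\"uller--Speh (see~\cite[\S3.3]{HT}).

Let $\pi$ be good, of conductor $\p^{c(\pi)}$. We use newform theory~\cite{JPSS,Mt,Re} in the following form. By Bernstein's theorem, the invariant norm of a Whittaker function is the $L^2$-norm of its restriction to $(U\cap H)\backslash H$. Pairing with the spherical Whittaker functions of $H$ maps the $H(\Oo_\p)$-fixed vectors isometrically to symmetric functions of $z_1,\dots,z_{n-1}$ on the unit torus, the Schur polynomials $s_\mu$ being orthonormal. The normalized newvector becomes
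\begin{equation}\label{new}
w(z)=\prod_{i,j}(1-\alpha_jz_ip^{-1/2})^{-1},\qquad\text{and }|w|\asymp1\text{ uniformly in }\p,\pi .
\end{equation}
The space $\pi^{K_a}$ becomes $wP_{a-c(\pi)}$, where $P_k$ is spanned by the $s_\mu$ with $\mu_1\leq k$. For $0\leq i<n$, multiplication by the elementary symmetric polynomial $\sigma_i$ is given by a measure $\vartheta_i$, independent of $\pi$, on the $H(\Oo_\p)$-double coset of $\diag(\varpi^{-1}1_i,1_{n-i})$. Since $\dim P_k=\binom{k+n-1}{n-1}$ for $k\geq0$, we have
\begin{equation}\label{moebius}
\mathbf 1_{c(\pi)=a}=\sum_{0\leq j\leq a}(-1)^j\binom nj\dim\pi^{K_{a-j}} .
\end{equation}

Let $\Delta_k\subset G(F_\p)$ be the image of the integral matrices with determinant of valuation $k$ whose last row, if $a\geq1$, is $\equiv(0,\dots,0,\text{unit})\bmod\p^a$. When $c(\pi)=a$, the function $\tau_k=I_ap^{-k(n-1)/2}\mathbf 1_{\Delta_k}$ acts on the newvector by $\lambda_\pi(\p^k)$; see~\cite{Hu}. The set $\Delta_k/K_a$ injects into the set of sublattices of index $p^k$ in $\Oo_\p^n$, so it has at most $(k+1)^np^{k(n-1)}$ elements. Hence, for $k\leq l$,
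\begin{equation}\label{gram}
0\leq\langle\tau_k,\tau_l\rangle\leq I_a(k+1)^np^{-(l-k)(n-1)/2}\,\mathbf 1_{n\mid l-k}.
\end{equation}

\begin{lemma}\label{local}
\emph{(1)} The number $\rho_{\p,a}=\mu_\p\{c(\pi)=a\}/I_a$ lies between $\max(1/6,1-np^{1-n})$ and $1$.

\emph{(2)} The law $\nu_{\p,a}$ is invariant under multiplication by $n$-th roots of unity.

\emph{(3)} If $a=0$ or $n\geq3$, then $\int|\sum_j\alpha_j|^2d\nu_{\p,a}\geq1-O(1/p)$, uniformly in $a$.
\end{lemma}

\begin{proof}
(1) The Plancherel formula gives $\int\dim\pi^{K_a}d\mu_\p=I_a$. If $c(\pi)<a$, then $\dim\pi^{K_a}\leq n\dim\pi^{K_{a-1}}$. So for $a\geq1$,
\begin{equation}\label{old}
\int_{c(\pi)<a}\dim\pi^{K_a}\,d\mu_\p\leq nI_{a-1}\leq np^{1-n}I_a .
\end{equation}
This suffices unless $n=p=2$. In that case \eqref{moebius} gives $\rho_{\p,a}=1/3$, $1/6$, $1/4$ for $a=1$, $a=2$, $a\geq3$.

(2) Twisting by an unramified character of order dividing $n$ preserves $\mu_\p$ and the conductor.

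(3) We have $p^{n-1}\leq|\Delta_1/K_a|\leq2p^{n-1}$, so $\int\|\pi(\tau_1)\|_{HS}^2d\mu_\p=\|\tau_1\|_2^2\geq I_a$. It remains to bound the contribution of $c(\pi)<a$, with $n\geq3$. Here $\Delta_1=K_atK_a$ with $t=\diag(\varpi,1,\dots,1)$. The element $t$ lies in a closed subgroup $\GL_2\subset H$ with $\GL_2(\Oo_\p)\subset K_a$. The restriction of a tempered $\pi$ to this subgroup is tempered, so
\[
\|\pi(\e_a)\pi(t)\pi(\e_a)\|\leq 2\sqrt p/(p+1).
\]
Thus $\|\pi(\tau_1)\|^2\ll p^{n-2}$, and by \eqref{old} the contribution is $O(I_a/p)$.
\end{proof}

The next lemma separates newforms from oldforms uniformly in the exponent.

\begin{lemma}\label{gap}
There is $c_\p>0$ with the following property. For each $a\geq1$ there is a bi-$K_a$-invariant function $B_\p$, supported in $\R_{\p^a}(p^{3n})$ and with $\|B_\p\|_1\leq1$, such that for good $\pi$ we have $\pi(B_\p)=0$ if $c(\pi)=a$, and $c_\p\leq\pi(B_\p)\leq1$ on $\pi^{K_a}$ if $c(\pi)<a$.
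\end{lemma}

\begin{proof}
Write $P_k^m$ for $P_k$ in $m$ variables. We claim that for $k\geq1$, every $\Xi\in P_k^m$ equals $\sum_{i=0}^m\sigma_i\Xi_i$ with $\Xi_i\in P^m_{k-1}$ and $\|\Xi_i\|\ll_m\|\Xi\|$, uniformly in $k$.

This is trivial for $m=0$. For $m\geq1$, keep the terms $s_\mu$ of $\Xi$ with $\mu_1=k$ and erase their first row. This gives $\Xi'\in P_k^{m-1}$, and by induction $\Xi'=\sum_{i<m}\sigma_i\Xi_i'$. Form $\Xi_{i+1}$ from $\Xi'_i$ by inserting a first row of length $k-1$. By Pieri's rule, $\sum_{i<m}\sigma_{i+1}\Xi_{i+1}$ has the same terms with $\mu_1=k$ as $\Xi$. So the difference $\Xi_0$ lies in $P^m_{k-1}$, and its norm is $O_m(\|\Xi\|)$. This proves the claim.

Let $B_\p$ be $\sum_i\e_a\vartheta_i\e_{a-1}\vartheta_i^*\e_a$ divided by $\sum_i\|\vartheta_i\|_1^2$. It acts by $0$ if $c(\pi)=a$. If $c(\pi)<a$, the claim and \eqref{new} let us write any $y\in\pi^{K_a}$ as $\sum\pi(\vartheta_i)y_i$, with $y_i\in\pi^{K_{a-1}}$ and $\|y_i\|\ll\|y\|$. Then
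\[
\|y\|^2=\sum_i\langle\pi(\e_{a-1}\vartheta_i^*)y,y_i\rangle\ll_\p\langle\pi(B_\p)y,y\rangle^{1/2}\|y\|.\qedhere
\]
\end{proof}

\subsection{Infinite places}
Let $\psi$ be the standard generic character of $U(F)\backslash U(\Aa)$. Fix $0\neq h\in C_c^\infty(B^-)$, where $B^-$ is the lower triangular subgroup of $H(F_\infty)$. For $T\geq1$ put $t_T=\diag(T^{n-1},\dots,T,1)$. Define $h_T$ on $H(F_\infty)$ by
\[
h_T(ut_Tb)=C_T\psi(u)h(b)\qquad(u\in U\cap H,\ b\in B^-),
\]
and by $0$ elsewhere. Here $C_T>0$ makes the $L^2$-norm on $(U\cap H)\backslash H$ equal to $1$. By Jacquet~\cite{Ja} and Kemarsky~\cite{Ke}, every generic unitary $\pi_\infty$ has a smooth Whittaker function $W_T$ whose restriction to $H$ is $h_T$. By Baruch's theorem this $L^2$-norm is again the invariant norm, so $W_T$ is a unit vector.

The method of the next lemma comes from Jacquet~\cite{Ja} and Nelson~\cite{Ne}. Part (2) is a form of the analytic newvectors of Jana and Nelson~\cite{JN}.

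\begin{lemma}\label{arch}
\emph{(1)} For $E$ in a bounded subset of the Lie algebra of $G(F_v)$,
\[
\|\pi_\infty(E)W_T\|\ll T\max_{\iota\mid v}\prod_i(1+|\xi_{\iota,i}|/T).
\]

\emph{(2)} Let $\Lambda_v\geq1$ and $\Lambda=\prod_{v\mid\infty}\Lambda_v^{[F_v:\Rr]}$. There is $\beta\in C_c^\infty(G(F_\infty))$, supported in a fixed compact set, with $\|\beta\|_2^2\ll\Lambda^{n-1}$ and with first derivatives of $L^2$-norm $\ll\Lambda\|\beta\|_2$, such that $\|\pi_\infty(\beta)\|\geq1/2$ for all generic unitary $\pi_\infty$ with $c_v(\pi)\leq\Lambda_v$ for all $v$.
\end{lemma}

\begin{proof}
(1) Fix $\iota\mid v$, and let $(E_{ab})$ be the standard basis of the corresponding copy of $\mathfrak{gl}_n(\Cc)$. Let $\ell(y)$ be the value at $t_T$ of the Whittaker function of a smooth vector $y$. For some $\kappa$ with $|\kappa|\asymp T$, we have $\ell(\mathcal Jy)=0$, where $\mathcal J$ is the right ideal of the enveloping algebra generated by the $E_{ab}-\kappa\delta_{a+1,b}$ with $a<b$. Put
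\[
A_{ab}=E_{ab}+(z+a-1)\delta_{ab},\qquad D_j(z)=\sum_{\omega\in\mathfrak S_j}\operatorname{sgn}(\omega)A_{1\omega(1)}\cdots A_{j\omega(j)}.
\]
By Capelli's theorem, $D_n(z)$ is central and acts by $\chi(z)=\prod_i(z+\frac{n-1}2+\xi_{\iota,i})$.

Consider the terms of $D_n$ ending in $A_{nj}$. Those containing some $E_{ab}$ with $a<j<b$ lie in $\mathcal J$, because the entries of the first $j-1$ rows normalize the span of these $E_{ab}$. The others add up to $(-1)^{n-j}D_{j-1}D'A_{nj}$, where $D'$ is the minor with rows $j,\dots,n-1$ and columns $j+1,\dots,n$. Now $D_{j-1}$ commutes with $D'$ and $A_{nj}$, and $D'\equiv\kappa^{n-j}\bmod\mathcal J$. Therefore
\[
\chi(z)\ell(y)=\sum_{j=1}^n(-\kappa)^{n-j}\ell\bigl(A_{nj}D_{j-1}(z)y\bigr).
\]
Put $\Pi=\prod_i(1+|\xi_{\iota,i}|/T)$. The coefficient of $z^i$ in $\chi$ is $O(T^{n-i}\Pi)$. The polynomial $D_j$ is monic, and its coefficient of $z^i$ has order at most $j-i$. Compare the coefficients of $z^{j-1}$ for $j=n,n-1,\dots,1$ in turn. We find that $\ell(E_{nj}y)$ is a linear combination, with coefficients $O(T\Pi)$, of terms $T^{-k}\ell(\partial y)$. Here $\partial$ runs over a fixed finite set of monomials in $\mathfrak{gl}_{n-1}$, and $k$ is the order of $\partial$. The same holds trivially for the other $E_{ab}$.

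For $g\in H(F_\infty)$ and $y=\pi_\infty(g)W_T$, we have $(\pi_\infty(E)W_T)(t_Tg)=\ell((\mathrm{Ad}(g)E)y)$. The numbers $\ell(\partial y)$ are derivatives at $g'=1$ of $g'\mapsto h_T(t_Tg'g)$. They vanish if $t_Tg$ is outside the support of $h_T$, and they are $O(C_TT^k)$ for $g$ in the support of $h$. Taking $L^2$-norms gives (1).

(2) Let $\beta(b\bar u(x))$ be proportional to $\beta_1(b)\beta_2((\Lambda_vx_v)_v)$ for $b\in UH$, with $\int\beta=1$. Here $\beta_1,\beta_2\geq0$ are fixed bump functions supported near $1$ and $0$. The norm $\|\pi_\infty(b)W_1-W_1\|$ does not depend on $\pi_\infty$. So (1) with $T=1$ gives $\|\pi_\infty(\beta)W_1-W_1\|\leq1/2$ if the supports are small enough.
\end{proof}

\subsection{A pre-trace inequality}
As in~\cite{FL}, the saving in the next result comes from the rarity of conjugates of a non-central element in a congruence subgroup.

\begin{proposition}\label{pretrace}
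Let $\beta\in C_c^\infty(G(F_\infty))$ be supported in a fixed compact set, with first derivatives of $L^2$-norm $\ll\Lambda\|\beta\|_2$, where $\Lambda\geq1$. Let $\q$ be arbitrary, and let $\tau$ be bi-$K_0(\q)$-invariant and supported in $\R_\q(M)$. Then $f=\beta\otimes\tau$ satisfies
\[
\sum_{\pi\ \mathrm{cuspidal}}\|\pi(f)\|_{HS}^2\leq\bigl(1+O(M^AQ^{-1/3}(\log2\Lambda)^{n-1})\bigr)\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Assume $\|f\|_2=1$, and let $\mathsf R$ denote the right regular representation. The left side is $\int_{[G]}\mathsf k$, where $\mathsf k(x)$ is the supremum of $|\mathsf R(f)\phi(x)|^2$ over cuspidal $\phi$ of norm $1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{kernel}
\mathsf k(x)\leq\sum_{\gamma\in G(F)}(f*f^*)(x^{-1}\gamma x)\leq1+\mathsf n(x),
\end{equation}
where $\mathsf n(x)$ counts the $\gamma\neq1$ with $x^{-1}\gamma x\in\mathcal C_\infty\times\R_\q(M^n)$, for a fixed compact set $\mathcal C_\infty$.

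Let $a=\diag(a_1,\dots,a_n)$ with real $a_1\geq\dots\geq a_n=1$. Put $\delta(a)=\prod_{i<j}(a_i/a_j)^r$ and $\hgt(a)=\max_i a_i/a_{i+1}$. By reduction theory there is a compact set $\mathcal C\subset G(\Aa)$ such that, for $\Phi\geq0$,
\begin{equation}\label{siegel}
\int_{[G]}\Phi\ll\int\sup_{y\in\mathcal C}\int_K\Phi(ayk)\,dk\,\frac{d^\times a}{\delta(a)} .
\end{equation}
We take $\Phi=\max(\mathsf k-1,0)\leq\min(\mathsf n,\mathsf k)$. We claim that, for $y$ in any fixed compact set,
\begin{equation}\label{count}
\mathsf n(ayk)\ll M^A\delta(a),\qquad\int_K\mathsf n(ayk)\,dk\ll M^A\delta(a)Q^{-1/2+\eps}.
\end{equation}

By the finiteness of the class number, each $\gamma$ counted by $\mathsf n(ayk)$ has a lift to $\GL_n(F)$ with $g=z^{-1}y_f^{-1}\gamma y_f\in kR_\q k^{-1}$ and $|\det g|\geq M^{-n}$, where $z$ lies in a fixed finite set of finite ideles. We choose this set so that $zy_fM_n(\widehat\Oo)y_f^{-1}\subset M_n(\widehat\Oo)$. Then $\gamma\in M_n(\Oo)$. After multiplying by a unit, all conjugates of $\det\gamma$ are $O(M^n)$. Hence all conjugates of $\gamma_{ij}$ are $O(Ma_i/a_j)$. This gives the first bound.

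For the second, fix $\gamma$ and $z$. Let $\dd$ be the largest divisor of $\q$ modulo which $g$ is scalar. The condition $k^{-1}gk\in R_\q$ says that a uniformly random primitive row vector $u$ satisfies $ug\wedge u\equiv0\bmod\q$. If $\p^e\,\|\,\q/\dd$ with $e\geq1$, it forces a quadratic form in $u$, which is non-zero modulo $\p$, to vanish modulo $\p^e$. After a linear change of variables and a scaling, this form is monic in one variable, so the event has probability at most $3\N\p^{-e/2}$. The relevant $k$ therefore have measure $\ll Q^\eps(\N\dd/Q)^{1/2}$.

On the other hand, $\gamma$ is not scalar, so some off-diagonal entry or some $\gamma_{ii}-\gamma_{11}$ is a non-zero element of $\dd$. There are $O(Z^r/\N\dd)$ non-zero elements of $\dd$ with all conjugates at most $Z$ in modulus. So each $\dd$ arises from $O(M^A\delta(a)/\N\dd)$ matrices. Summing over $\dd$ proves \eqref{count}. It follows that the range $\hgt(a)\leq(2Q\Lambda)^2$ contributes $O(M^AQ^{-1/2+\eps}(\log2Q\Lambda)^{n-1})$ to \eqref{siegel}.

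Now let $\hgt(a)=a_i/a_{i+1}>(2Q\Lambda)^2$ and $x=ayk$. Let $V$ be the unipotent radical of the parabolic subgroup of type $(i,n-i)$. For cuspidal $\phi$ of norm $1$, the function $u\mapsto\mathsf R(f)\phi(ux)$ has mean zero on $V(F)\backslash V(\Aa)$. It is invariant under $V(CQ\widehat\Oo)$ for a fixed integer $C$. Modulo this group and $V(F)$, every $u$ has a representative in $V(F_\infty)$ with entries $O(Q)$, and then $x^{-1}ux=\exp(O(Q/\hgt(a)))$. Hence
\[
|\mathsf R(f)\phi(x)|\ll\frac Q{\hgt(a)}\sup_{u\in V(\Aa)}\max_E|\mathsf R(E)\mathsf R(f)\phi(ux)|,
\]
with $E$ running over a basis of the Lie algebra. Modulo $V(F)$ we have $ux=ay'k$ with $y'$ bounded. Apply \eqref{kernel} and the first bound in \eqref{count} to the derivatives of $f$. This gives $\mathsf k(x)\ll M^A\delta(a)(Q\Lambda/\hgt(a))^2$, so this range contributes $O(M^A/Q)$ to \eqref{siegel}.
\end{proof}

We can now prove the bound $|\mathcal A(x)|\ll x^n$ used in Step~3 (compare~\cite{BM}). Let the $\Lambda_v$ be powers of $2$, take $\beta$ from Lemma~\ref{arch}(2), and take $\tau=\e_\q$. Then there are $O(I_\q\Lambda^{n-1+\eps})$ cusp forms of conductor $\q$ with $\Lambda_v/2<c_v(\pi)\leq\Lambda_v$ for all $v$. Those in $\mathcal A(x)$ have $Q\ll x/\Lambda$, and $\sum_{\N\q\leq Z}I_\q\ll Z^n$. Thus $|\mathcal A(x)|\ll x^n\sum_{(\Lambda_v)}\Lambda^{-1+\eps}\ll x^n$.

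\subsection{The arithmetic properties of the families}
We quote two results. The first is the limit multiplicity theorem~\cite[Th.~1.4]{FL}. It states that for every bounded Jordan measurable subset $\Omega'$ of the tempered dual,
\begin{equation}\label{LM}
I_\q^{-1}\sum_{\pi_\infty\in\Omega'}\dim\pi_f^{K_0(\q)}\longrightarrow\mu_\infty(\Omega')\qquad(Q\to\infty).
\end{equation}
Its hypotheses (TWN) and (BD) are bounds for intertwining operators. They hold for $\GL_n$ by~\cite[Prop.~5.5, Th.~5.15]{FLM}, and hence for $\PGL_n$, whose intertwining operators are among those of $\GL_n$. Residual representations are not tempered at infinity, so only cusp forms occur in \eqref{LM}.

The second is Sauvageot's density principle (\cite{Sa}; see~\cite[\S2]{FL}). For each $\eps>0$, it provides $h_1,h_2\in C_c^\infty(G(F_\infty))$ with $h_2(1)<\eps$ and
\begin{equation}\label{Sau}
|\mathbf 1_\Omega(\pi_\infty)-\tr\pi_\infty(h_1)|\leq\tr\pi_\infty(h_2)\qquad\text{for all unitary }\pi_\infty .
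\end{equation}

\begin{proposition}[Local equidistribution]\label{equi}
In case \emph{(a)} we have $|\F_\q|\sim\mu_\infty(\Omega)I_\q\prod_{\p\mid\q}\rho_{\p,v_\p(\q)}\asymp I_\q$. Under the assumption of Theorem~\ref{bagchi}, the sequence $(\lambda_\pi(\m))_\m$ converges in law to $(Y_\m)_\m$.
\end{proposition}

\begin{proof}
We first show that, as $Q\to\infty$ through all ideals,
\begin{equation}\label{trace}
\sum_{\pi_\infty\in\Omega}\tr\pi_f(\tau)=\mu_\infty(\Omega)\tau(1)+o(I_\q).
\end{equation}
This holds uniformly for bi-$K_0(\q)$-invariant $\tau$ supported in $\R_\q(M)$, with $M$ and $\|\tau\|_1$ bounded. Note that then $\|\tau\|_\infty\ll I_\q$ and $\|\tau\|_2^2\ll I_\q$.

Fix $\beta\in C_c^\infty(G(F_\infty))$, put $f_0=\beta\otimes\e_\q$ and $f_1=\beta\otimes\tau$, and consider the hermitian form
\[
\mathcal B(f,f')=I_\q^{-1}\Bigl(\langle f,f'\rangle-\sum_{\pi\ \mathrm{cuspidal}}\langle\pi(f),\pi(f')\rangle_{HS}\Bigr).
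\]
Proposition~\ref{pretrace} gives $\mathcal B(f_0+tf_1,f_0+tf_1)\geq-o(1)$ for each fixed $t\in\Cc$. Trivially $\mathcal B(f_1,f_1)\leq O(1)$. The function $\|\pi_\infty(\beta)\|_{HS}^2$ is non-negative, and on the tempered dual it is continuous with integral $\|\beta\|_2^2$. So \eqref{LM} gives $\mathcal B(f_0,f_0)\leq o(1)$. Taking $t$ small in the directions $\pm1,\pm i$, we deduce that $\mathcal B(f_1,f_0)\to0$. This says that
\[
\sum_\pi\tr\pi_\infty(h_0)\tr\pi_f(\tau)=h_0(1)\tau(1)+o(I_\q)
\]
for $h_0=\beta*\beta^*$. By polarization and the Dixmier--Malliavin theorem, it holds for every $h_0\in C_c^\infty(G(F_\infty))$. Since $|\tr\pi_f(\tau)|\leq\|\tau\|_1\tr\pi_f(\e_\q)$, we now obtain \eqref{trace} from \eqref{Sau}.

Fix a finite set $S$ of primes, and let $\tau_S$ be a function as above at the places in $S$. We apply \eqref{moebius} at the primes outside $S$, and \eqref{trace} at the resulting levels $\q/\dd$. The coefficients $m(\dd)$ of this inclusion--exclusion satisfy
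\[
\sum_\dd|m(\dd)|I_{\q/\dd}\leq I_\q\prod_{\p\mid\q}(1+\N\p^{1-n})^n\ll I_\q ,
\]
and the terms with $\N(\q/\dd)$ bounded contribute $O(Q^\eps)$. Let $\sum'$ run over the $\pi$ with $\pi_\infty\in\Omega$ whose conductor agrees with $\q$ outside $S$. We obtain
\begin{equation}\label{traceS}
{\sum_\pi}'\tr\pi_S(\tau_S)=\mu_\infty(\Omega)\prod_{\p^a\|\q,\ \p\notin S}\rho_{\p,a}I_{\p^a}\int\tr\pi_S(\tau_S)\prod_{\p\in S}d\mu_\p+o(I_\q).
\end{equation}

Let $g$ be a fixed polynomial in the $\lambda_\pi(\p^k)$, $\p\in S$, and their conjugates. Let $\tilde g$ be the same polynomial in the operators $\tau_k$ and $\tau_k^*$, taken in any order. For fixed $J$, use \eqref{traceS} with
\[
\tau_S=\tilde g*\prod_{\p\in S,\ \p\mid\q}(\e_{v_\p(\q)}-B_\p)^{*J}.
\]
If $\pi_S$ has the conductor prescribed by $\q$, then $\tr\pi_S(\tau_S)=g(\pi)$. By Lemma~\ref{gap}, the other $\pi_S$ contribute $O_{g,S}((1-c)^JI_\q)$ to each side, where $c=\min_{\p\in S}c_\p$. Letting $Q\to\infty$ and then $J\to\infty$, we get
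\[
\frac1{I_\q}\sum_{\pi\in\F_\q}g(\pi)=\mu_\infty(\Omega)\prod_{\p\mid\q}\rho_{\p,v_\p(\q)}\int g\prod_{\p\in S}d\nu_{\p,v_\p(\q)}+o(1).
\]
The product over $\p\mid\q$ is $\asymp1$ by Lemma~\ref{local}(1). Taking $g=1$ gives the first assertion. Each $\lambda_\pi(\m)$ is bounded in terms of $\m$, so convergence of moments gives the second.
\end{proof}

\begin{proposition}[Short sums]\label{short}
There is $\eta>0$ such that for every $\q$, every $M\leq Q^\eta$ and all $a_\m\in\Cc$,
\[
\sum_{\pi\in\F_\q}\Bigl|\sum_{\N\m\leq M}a_\m\lambda_\pi(\m)\Bigr|^2\ll I_\q M^\eps\sum_\m|a_\m|^2 .
\]
\end{proposition}

\begin{proof}
Let $\tau_\m=\bigotimes_\p\tau_{v_\p(\m)}$ and $\tau=\sum a_\m\tau_\m$. By Lemma~\ref{arch}(2) and Proposition~\ref{pretrace}, the left side is $\ll\|\tau\|_2^2$. By \eqref{gram}, $\langle\tau_\m,\tau_{\m'}\rangle$ vanishes unless $\m'/\m=(\mathfrak b/\mathfrak c)^n$ with $\mathfrak b$ and $\mathfrak c$ coprime, and then it is $\ll I_\q M^\eps/\N(\mathfrak{bc})$. So the Gram matrix has row sums $O(I_\q M^\eps)$, and Schur's test applies.
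\end{proof}

The next proof is an adelic version, uniform in the spectral parameter, of the argument behind Blomer's large sieve~\cite[Th.~4]{Bl}. Put $d=n(n+1)/2-1$.

\begin{proposition}[Second moment]\label{moment}
Let $\q$ be arbitrary and $T\geq1$. Let $\pi$ run over the cusp forms of conductor $\q$ with all $|\xi_{\iota,i}|\leq T$. For $s$ in a compact subset of $\Reel(s)\geq1/2$,
\[
\sum_\pi|L(\pi,s)|^2\ll(QT)^\eps I_\q T^{rd}.
\]
\end{proposition}

\begin{proof}
Let $M=cQT^{rn}$ with $c>0$ small. We may assume that $M\geq1$. We will show that
\begin{equation}\label{sieve}
\sum_\pi\Bigl|\sum_{\N\m\leq M}a_\m\lambda_\pi(\m)\Bigr|^2\ll(QT)^\eps I_\q T^{rd}\sum_\m|a_\m|^2 .
\end{equation}
This suffices. Indeed, by Mellin inversion and the convexity bound on the imaginary axis~\cite[Lemma~3.2]{HT}, $L(\pi,s)$ differs from a smoothed partial sum of length $M$ by $O((QT)^\eps)$.

Let $\partial_F$ and $m$ be finite ideles generating the different and $\m$. Put
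\[
t_\m=\diag(m\partial_F^{1-n},\partial_F^{2-n},\dots,1).
\]
Let $\phi_\pi$ be the cusp form with Whittaker function $W_T\otimes W_f$, where $W_f$ is the newvector, normalized by $W_f(t_\m)=\lambda_\pi(\m)\N\m^{(1-n)/2}$. The Rankin--Selberg formula~\cite{JS} expresses $\|\phi_\pi\|^2$, up to a factor $Q^{o(1)}$, as the residue at $1$ of the partial $L$-function of $\pi\times\tilde\pi$, times the squared local norms at infinity and at the primes dividing $\q$. By \eqref{new} and Li's bound for the residue (\cite{Li}; see~\cite[\S3.3 and Lemma~3.2]{HT}), we have $\|\phi_\pi\|^2\ll(QT)^\eps$.

Let $\beta_0\geq0$ be a bump function of integral $1$ on $F_\infty^{n-1}$, supported in $|x|\leq c'/T$, with $\|\beta_0\|_2^2\ll T^{r(n-1)}$. For $u\in U$, $g\in t_TB^-$ and $k\in K_0(\q)$, put
\[
f_\infty(ug\bar u(x))=\psi(u)h_T(g)|\det g|\beta_0(x),\qquad f_{\mathrm{fin}}(ut_\m k)=\psi(u)\bar a_\m\N\m^{(1-n)/2}.
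\]
Extend these by zero and let $f=f_\infty\otimes f_{\mathrm{fin}}$. The invariant measure on $U\backslash G$ at infinity is $|\det g|^{-1}dg\,dx$, and $U\backslash Ut_\m K_0(\q)$ has volume proportional to $\N\m^{n-1}/I_\q$. Hence $\|f\|^2\ll T^{rd}I_\q^{-1}\sum|a_\m|^2$. If $c'$ is small, Lemma~\ref{arch}(1) gives
\[
|\langle W_T,f_\infty\rangle|\asymp\Bigl|\int\beta_0(x)\langle\pi_\infty(\bar u(x))W_T,W_T\rangle\,dx\Bigr|\geq\frac12 .
\]
So the Poincar\'e series $\mathcal P(g)=\sum_{\gamma\in U(F)\backslash G(F)}f(\gamma g)$ satisfies $|\langle\phi_\pi,\mathcal P\rangle|\gg I_\q^{-1}|\sum a_\m\lambda_\pi(\m)|$. By Bessel's inequality, \eqref{sieve} follows once we show that $\|\mathcal P\|=\|f\|$.

Unfold $\|\mathcal P\|^2$ as a sum over the double cosets $U(F)\gamma U(F)$, with $\gamma$ monomial. A coset contributes only if $\psi(\gamma u\gamma^{-1})=\psi(u)$ on $U\cap\gamma^{-1}U\gamma$. If $\gamma_{nn}\neq0$, testing this on the simple root groups, from the last to the first, forces $\gamma=1$. This coset contributes $\|f\|^2$.

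Suppose instead that $\gamma_{nj}\neq0$ with $j<n$. A non-zero contribution requires a relation
\[
\gamma\,u\,t_\m t_T\,k\,b\,\bar u(x)=z\,u'\,t_{\m'}t_T\,k'\,b'\,\bar u(x')
\]
in $\GL_n(\Aa)$, where $z$ is an idele, $k,k'\in R_\q^\times$, the elements $b,b'$ lie in the support of $h$, and $|x|,|x'|\leq c'/T$. Determinants give $|z|^n\asymp\N\m'/\N\m$. Multiply on the right by $(kb\bar u(x))^{-1}$ and compare the adelic absolute values of the $(n,j)$ entries. Since $|\gamma_{nj}|=1$, we find
\[
|(t_\m t_T)_{jj}|\ll|z|/(QT^r).
\]
For $j=1$ this gives $QT^{rn}\ll\N\m\,|z|\ll M$. For $j>1$ it gives $QT^{2r}\ll|z|\ll M^{1/n}$. Both are impossible if $c$ is small enough.
\end{proof}

\subsection{End of the proof}
As in~\cite{Ko}, we approximate by Dirichlet polynomials. The following criterion requires much less than a bounded moment.

\begin{lemma}\label{criterion}
Let $L_j(s)=\sum\lambda_j(\m)\N\m^{-s}$ be random Dirichlet series which extend holomorphically to $\Reel(s)>1/2$. Assume that $\lambda_j(\m)\ll\N\m^A$ uniformly, and that $(\lambda_j(\m))_\m$ converges in law to a sequence $(Y_\m)_\m$. Let $M_j\to\infty$, and assume that for all $a_\m\in\Cc$,
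\begin{equation}\label{orth}
\E\Bigl|\sum_{\N\m\leq M}a_\m\lambda_j(\m)\Bigr|^2\ll M^\eps\sum_\m|a_\m|^2\qquad(M\leq M_j).
\end{equation}
Then $L_j$ converges in law on $\Reel(s)>1/2$ if and only if
\begin{equation}\label{lind}
\Pp(\|L_j\|_D>M_j^\eps)\to0\quad\text{for all $\eps>0$ and all compact }D\subset\{\Reel(s)>1/2\}.
\end{equation}
In that case the limit is the limit in probability of the partial sums of $\sum Y_\m\N\m^{-s}$.
\end{lemma}

\begin{proof}
Convergence in law implies tightness, and hence \eqref{lind}. For the converse, let $L_j^{(M)}$ be the partial sum over $\N\m\leq M$. By \eqref{orth}, a dyadic decomposition and Cauchy's formula, there is $\delta=\delta(D)>0$ with
\begin{equation}\label{tail}
\E\|L_j^{(M')}-L_j^{(M)}\|_D\ll M^{-\delta}\qquad(1\leq M\leq M'\leq M_j).
\end{equation}
Take a closed rectangle $R$ in $\Reel(s)>1/2$, with $D$ in its interior and its right side in $\Reel(s)\geq A+2$. The function $L_j-L_j^{(M_j)}$ is $O(1/M_j)$ on that side. By \eqref{lind} and \eqref{tail}, it is at most $2M_j^\eps$ on $R$ with probability tending to $1$. Let $\omega>0$ be the least harmonic measure of the right side, as seen from points of $D$. The two-constants theorem then gives
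\[
\|L_j-L_j^{(M_j)}\|_D\ll M_j^{\eps-\omega}
\]
with probability tending to $1$. Take $\eps<\omega$. Together with \eqref{tail}, this shows that for each $\eps'>0$,
\[
\lim_{M\to\infty}\limsup_j\Pp(\|L_j-L_j^{(M)}\|_D>\eps')=0.
\]
For fixed $M$, the polynomial $L_j^{(M)}$ converges in law to the corresponding partial sum of $\sum Y_\m\N\m^{-s}$. These partial sums inherit \eqref{tail}, so they converge in probability. The result follows from~\cite[Th.~4.2]{Bi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bagchi}]
In case (a), take $M_j=Q^\eta$. Propositions~\ref{equi} and~\ref{short} give the convergence of the coefficients and \eqref{orth}. Proposition~\ref{moment} with $T$ fixed gives \eqref{lind}, by Cauchy's formula and Markov's inequality.

In case (c), the theorem of Matz and Templier~\cite[Th.~1.1]{MT} gives $|\mathcal M(T)|\asymp T^d$. It also gives
\[
\E\tr\pi_f(\tau)=\tau(1)+O(M^A\|\tau\|_\infty T^{-1/2})
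\]
for bi-$K$-invariant $\tau$ supported in $\R_{(1)}(M)$. This yields the convergence of the coefficients. Applied to $\tau*\tau^*$, with $\tau$ as in the proof of Proposition~\ref{short}, it yields \eqref{orth} with $M_j$ a small power of $T$. Proposition~\ref{moment} again gives \eqref{lind}.

Finally, $\E Y_\p=0$ by Lemma~\ref{local}(2), and
\begin{equation}\label{Zp}
Z_\p(s):=-\sum_j\log(1-X_{\p,j}\N\p^{-s})=Y_\p\N\p^{-s}+O(\N\p^{-2\Reel(s)}).
\end{equation}
By Kolmogorov's theorem, $\sum Z_\p$ almost surely converges locally uniformly on $\Reel(s)>1/2$. Its exponential $\mathsf L$ agrees with the limit in Lemma~\ref{criterion} on $\Reel(s)>1$, and therefore everywhere.
\end{proof}

\section{Proof of Theorem~\ref{support}}\label{proof2}

We adapt Bagchi's Hilbert space argument~\cite{Ba}. Let $R\supset D$ be an open rectangle, stable under conjugation, with closure in $\mathcal S$. Let $\mathcal H$ be the real Hilbert space of square-integrable holomorphic functions $g$ on $R$, where for $n=2$ we also require $g(\bar s)=\overline{g(s)}$. Unitary representations of $\PGL_2$ have real $L$-factors, so $Z_\p\in\mathcal H$ in all cases.

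Put $Z'_\p=Z_\p-\E Z_\p$, and let $S_\p$ be the support of its law. By \eqref{Zp}, the series $\sum\|\E Z_\p\|$ and $\sum\sup_{z\in S_\p}\|z\|^2$ converge.

\begin{lemma}\label{diverge}
For every non-zero $w\in\mathcal H$, we have $\sum_\p\sup_{z\in S_\p}\langle z,w\rangle=+\infty$.
\end{lemma}

\begin{proof}
The function $\varrho(x)=\int_Re^{-sx}\overline{w(s)}$ is entire of exponential type. It is non-zero, since polynomials are dense in the Bergman space of $R$. As $x\to+\infty$, we have $\varrho(-x)\ll e^{\sigma x}$ for some $\sigma<1$. The values of the indicator function of $\varrho$ in two opposite directions have non-negative sum, so
\begin{equation}\label{indicator}
\limsup_{x\to+\infty}x^{-1}\log|\varrho(x)|>-1 .
\end{equation}

We claim that $\E|\Reel(Y_\p\varrho(\log\N\p))|\gg|\varrho(\log\N\p)|$ for all $\p$ outside a set $\mathcal E$ with $\sum_{\p\in\mathcal E}1/\N\p<\infty$. If $n\geq3$, Lemma~\ref{local} gives $\E Y_\p^2=0$, and $\E|Y_\p|^2\geq1/2$ for large $\p$. Since $|Y_\p|\leq n$, a finite set $\mathcal E$ will do. If $n=2$, let $\mathcal E$ consist of the primes dividing all but finitely many levels in the sequence. For other $\p$ we have $\nu_\p=\nu_{\p,0}$, so $\E Y_\p^2\geq1$. Both $Y_\p$ and $\varrho(\log\N\p)$ are real, and the claim follows.

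As $Z'_\p$ is centered, $\sup_{S_\p}\langle z,w\rangle\geq\frac12\E|\langle Z'_\p,w\rangle|$. If the lemma were false, \eqref{Zp} would therefore give $\sum_{\p\notin\mathcal E}|\varrho(\log\N\p)|<\infty$.

Fix a small $b>0$. By the prime ideal theorem, $\asymp e^{bk}/k$ primes have $\log\N\p\in[bk,bk+b/2]$ when $k$ is large. The $k$ for which at least half of them lie in $\mathcal E$ satisfy $\sum1/k<\infty$, so they have density zero. For every other large $k$, the interval contains a point where $|\varrho|\ll ke^{-bk}$. These points form a separated sequence $(x_l)$ with $x_l/l\to b$ and $\limsup x_l^{-1}\log|\varrho(x_l)|\leq-1$.

Bernstein's theorem (see~\cite[\S6.4]{La}) states that the upper limit along such a sequence equals the one in \eqref{indicator}, provided that $b$ times the type of $\varrho$ is less than $\pi$. This is a contradiction.
\end{proof}

\begin{proposition}\label{full}
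The support of $\log\mathsf L=\sum Z_\p$ is all of $\mathcal H$.
\end{proposition}

\begin{proof}
It is enough to treat $\sum Z'_\p$. Let $g\in\mathcal H$ and $\delta>0$. Choose $P$ with $\sum_{\N\p>P}\sup_{S_\p}\|z\|^2<\delta^2$, and fix any $z_\p\in S_\p$ for $\N\p\leq P$.

Consider the sums $\sum_{P<\N\p\leq P'}y_\p$, with $P'$ arbitrary and $y_\p$ in the convex hull of $S_\p$. Their closure is convex, because $0$ lies in the closure of each hull. By Lemma~\ref{diverge} and the Hahn--Banach theorem, this closure is $\mathcal H$. Choose such a sum within $\delta$ of $g-\sum_{\N\p\leq P}z_\p$.

Now pick $z_\p\in S_\p$ independently at random with mean $y_\p$. Then $\E\|\sum(z_\p-y_\p)\|^2<\delta^2$, so some choice satisfies $\|g-\sum_{\N\p\leq P'}z_\p\|<2\delta$. The events
\[
\Bigl\|\sum_{\N\p\leq P'}(Z'_\p-z_\p)\Bigr\|<\delta,\qquad\Bigl\|\sum_{\N\p>P'}Z'_\p\Bigr\|<2\delta
\]
are independent. Both have positive probability, the second by Chebyshev's inequality. Together they imply $\|g-\sum Z'_\p\|<5\delta$.
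\end{proof}

Since $D$ has connected complement, $\varphi=e^g$ with $g$ continuous on $D$ and holomorphic in its interior. If $n=2$, we may arrange that $g(\bar s)=\overline{g(s)}$, as follows. By \eqref{real}, we have $g(s)-\overline{g(\bar s)}=2\pi ik(s)$, where $k$ is a locally constant integer, $k(\bar s)=k(s)$, and $k$ is even on $D\cap\Rr$. We subtract $\pi ik$ from $g$ where $k$ is even, and $\pi i(k+\operatorname{sgn}\operatorname{Im}s)$ where $k$ is odd.

By Mergelyan's theorem, $g$ is a uniform limit on $D$ of polynomials. If $n=2$, symmetrizing makes their coefficients real. They then lie in $\mathcal H$, and the norm of $\mathcal H$ dominates $\|\cdot\|_D$ up to a constant. So Proposition~\ref{full} gives Theorem~\ref{support}. \qed

\medskip
With Hurwitz's theorem, this also identifies the support of $\mathsf L$ among the holomorphic functions on $\mathcal S$. It consists of $0$ and the zero-free functions, which for $n=2$ must be positive on $\mathcal S\cap\Rr$. These are the two cases anticipated in~\cite{Ko}.

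\section{Generalizations}\label{general}

Some condition on the level is necessary when $n=2$. Take newforms of weight $2$ over $\Qq$ and of level $q=(k!)^2$. Their Euler factors at the primes $p\leq k$ are trivial, so $\lambda_\pi(m)=0$ for $1<m\leq k$. By~\cite{Ma}, their number is $\gg q\prod_{p\leq k}(1-1/p)\gg I_q/(\log k)^2$. Proposition~\ref{short} therefore gives \eqref{tail} with an extra factor $\log k$, whence
\[
\E\|L^{(q^\eta)}-1\|_D\ll k^{-\delta}\log k\longrightarrow0 .
\]
Proposition~\ref{moment} and the two-constants argument show that $L-L^{(q^\eta)}\to0$ in probability. So along these levels $L(\pi,\cdot)$ converges in probability to the constant $1$, and universality fails. For every $n\geq3$, it holds along the same levels by Theorem~\ref{main}. We have not determined the exact condition on the levels when $n=2$.

Lemma~\ref{criterion} applies to any family with local equidistribution which satisfies \eqref{orth} up to a small power of the conductor. For such a family, Bagchi's Theorem on $\Reel(s)>1/2$ is \emph{equivalent} to \eqref{lind}, that is, to the Lindel\"of bound on compact sets for all but a vanishing proportion of its members. This identifies the weakest possible substitute for the moment hypothesis of~\cite{Ko}. We cannot verify it for families which are small compared with their conductor, such as high symmetric powers of modular forms, so the prediction of~\cite[\S5]{Ko} is not proved here in that generality.

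\end{document}
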